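\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bn}{\Box_{\rm Nef}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Minimal singular metrics via the maximum principle]
{Minimal singular metrics on toric bundles over complex tori via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J25; Secondary 32U05, 14M25.}
\keywords{Minimal singular metrics, toric bundles, maximum principle, Nakayama example.}

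\begin{abstract}
We give a short proof of Koike's formula for a minimal singular metric on a big line bundle over a toric bundle whose base is a complex torus. It rests on the maximum principle on a polydisc and the finite-dimensional Hahn--Banach theorem. The proof applies to every pseudo-effective line bundle and gives the optimal constant in the comparison of metrics.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-effective line bundle on a compact complex manifold has a semi-positively curved singular metric with the mildest possible singularities \cite{DPS}, but such a metric can seldom be written down. Koike \cite[Theorem 4.7]{K1} found a formula for it when the line bundle is big and the manifold is a smooth projective toric bundle over a complex torus. The purpose of this paper is to give an elementary proof of his theorem in its full generality (Theorem \ref{main}).

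The general formula needs some notation, so we first display it for Nakayama's example \cite[IV, \S 2]{N}, in the form given in \cite{K1}. This is a line bundle that has no Zariski decomposition on any modification. Take a general elliptic curve $E$ and an integer $a>1$. On $V=E\times E$, let $F_1,F_2$ be fibres of the two projections, let $\Delta$ be the diagonal, and put
\begin{align*}
L_0&=\cO_V(2F_1-4F_2+2\Delta),\\
L_1&=\cO_V((a-1)F_1+(a-1)F_2+(a+2)\Delta),\\
L_2&=\cO_V((a+3)F_1+(a-3)F_2+a\Delta).
\end{align*}
Let $L=\cO(1)$ on $X=\mathbb{P}(L_0\oplus L_1\oplus L_2)$. Near the section $\mathbb{P}(L_0)$ we use fibre coordinates $[1;x_1;x_2]$ given by local frames of the $L_j$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{K1} and Remark \ref{three}}]\label{nakayama}
The bundle $L$ has a minimal singular metric that is continuous outside $\mathbb{P}(L_0)$ and whose weight near each point of $\mathbb{P}(L_0)$ is
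\[
\log\max_{(\alpha,\beta)\in A}|x_1|^{2\alpha}|x_2|^{2\beta}+O(1),
\]
where $A=\{(\alpha,\beta)\in\R_{\geq0}^2\mid a^2(\alpha+\beta)^2=3(1-\alpha)^2+(1-\beta)^2\}$.
\end{theorem}

On a general toric bundle, Koike's weight is a maximum of monomial weights indexed by a compact convex set $\Bn$, and the difficulty is to show that no other plurisubharmonic weight is less singular. The proof in \cite{K1} first approximates a minimal singular metric by holomorphic sections of powers of $L$, using Demailly's approximation theorem. It then expands these sections by Nakayama's description of $H^0(X,L^{\otimes k})$, and resolves their Newton polyhedra by toric modifications so that the maximum principle can be applied. Later, Koike \cite[\S 2]{K2} and Hosono and Koike \cite[\S 3]{HK} treated split projective bundles over any projective base, with all summands but one ample. They use Bergman kernels and fibre integrals, and again depend on Demailly's theorem.

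We apply the maximum principle directly to an arbitrary plurisubharmonic weight, on polydiscs that also extend along a complex line in the base. The set $\Bn$ is defined by linear inequalities, and each of them turns out to be the estimate given by one such polydisc (Lemma \ref{move}). The Hahn--Banach theorem then combines these estimates into the formula. No approximation, holomorphic sections or modifications are needed. As a result, bigness can be dropped, and Nakayama's criterion for pseudo-effectivity comes out of the same argument.

The set $\Bn$ is Nakayama's, and the metric and the coordinates are Koike's. When the base is a point, the theorem belongs to toric pluripotential theory; see \cite{CGSZ}, the chapter on big toric line bundles in \cite{X}, and the computation of the extremal function of the unit torus in \cite[Proposition 4.3]{MSSS}. Estimating extremal functions along analytic discs is a classical method (see \cite{LS}), and our duality step is a form of Farkas' lemma. Convex duality is usually brought to bear on plurisubharmonic functions through Kiselman's minimum principle \cite{Ki}, which we do not need. What we add is the use of the discs in the base, and the observation that the resulting estimates suffice.

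Sections 2 and 3 fix notation and coordinates. Section 4 contains the whole proof. In Section 5 we read off the Lelong numbers, and in Section 6 we deduce Theorem \ref{nakayama}.

\section{Preliminaries on metrics and toric bundles}

\subsection{Singular hermitian metrics}
The \emph{weight} of a singular hermitian metric $g$ in a local holomorphic frame $e$ is $\varphi=-\log|e|_g^2$. We call $g$ \emph{semi-positive} if its weights are plurisubharmonic (psh) and not identically $-\infty$. A line bundle is \emph{pseudo-effective} if it has such a metric. A big line bundle $L$ is pseudo-effective, since a non-zero section $f$ of $L^{\otimes k}$ gives the weights $\frac1k\log|f|^2$.

\begin{definition}[\cite{DPS}]
A semi-positive metric with weights $\psi$ is a \emph{minimal singular metric} if the weights $\varphi$ of every semi-positive metric on the same bundle satisfy $\varphi\leq\psi+O(1)$ locally.
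\end{definition}

We use three consequences of the sub-mean value inequality \cite[Chapter I]{D}.
\begin{itemize}
\item[(P1)] A psh function on a neighbourhood of a closed polydisc attains its maximum over the polydisc on the distinguished boundary.
\item[(P2)] An inequality between two psh functions that holds almost everywhere holds everywhere.
\item[(P3)] A supremum of psh functions is psh if it is upper semi-continuous and nowhere $+\infty$.
\end{itemize}

\subsection{Line bundles on complex tori}\label{tori}
Let $V=\C^d/\Lambda$ be a complex torus. Every line bundle $F$ on $V$ has a smooth metric, unique up to a constant factor, with translation-invariant curvature \cite{BL}. We write this curvature as $dd^cH_F$, where $H_F(z)$ is a hermitian quadratic form on $\C^d$.

For $b\in V$, let $p_b\colon\C^d\to V$ be the covering $z\mapsto b+z$. Then \emph{$p_b^*F$ has a holomorphic frame on all of $\C^d$ whose weight is $H_F$}. Indeed, $p_b^*F$ is trivial, and the weight of any frame differs from $H_F$ by the real part of an entire function, which can be absorbed into the frame.

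A real combination of line bundles on $V$ is nef if and only if the corresponding hermitian form is semi-positive. (For the ``only if'' part, average almost semi-positive representatives over translations.)

\subsection{Toric bundles}
We follow the notation of \cite[IV]{N} and \cite{K1}. Let $N$ be a lattice of rank $n$ with dual $M$, let $\Sigma$ be a smooth complete fan in $N_\R$, and let $m\mapsto\cL^m$ be a homomorphism $M\to{\rm Pic}(V)$. We represent the $\cL^m$ by tensor products of line bundles chosen for a basis of $M$. The toric bundle $\pi\colon X=\mathbb{T}_N(\Sigma,\cL)\to V$ is glued from the open sets
\[
X_\sigma={\rm Spec}_V\bigoplus_{m\in\sigma^\vee\cap M}\cL^m\qquad(\sigma\in\Sigma).
\]
The dense open set $X^\circ=X_{\{0\}}$ is a $(\C^*)^n$-bundle over $V$. Its complement is the union of the prime divisors $\Gamma_v$, where $v$ runs over the primitive generators of the rays of $\Sigma$.

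Let $h\colon N_\R\to\R$ be linear on each cone of $\Sigma$ and integral on $N$; no convexity is assumed. For a maximal cone $\sigma$, define $m_\sigma\in M$ by $h|_\sigma=\pr{m_\sigma}{\cdot\,}$. As in \cite{K1}, we consider
\[
L=\pi^*L_0\otimes\cO_X(D_h),\qquad D_h=-\sum_vh(v)\Gamma_v,
\]
where $L_0$ is a line bundle on $V$. Every line bundle on $X$ has this form \cite[IV, 2.3]{N}.

\section{Coordinates on toric bundles over complex tori}

Fix metrics with invariant curvature on $L_0$ and on the $\cL^m$, the latter compatible with tensor products. Call the first one $g_0$. Put $H_0=H_{L_0}$, and define $q\colon\C^d\to N_\R$ by $\pr{m}{q(z)}=H_{\cL^m}(z)$ for $m\in M$. Then
\begin{equation}\label{quad}
H_0(\zeta z)=|\zeta|^2H_0(z),\qquad q(\zeta z)=|\zeta|^2q(z)\qquad(\zeta\in\C).
\end{equation}

\subsection{The convex set}
Let $\Bn=\Bn(L_0,h)$ be the set of $m\in M_\R$ such that $\pr{m}{\cdot\,}\geq h$ and $L_0\otimes\cL^m$ is nef. By \S\ref{tori}, it is defined by the inequalities
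\begin{equation}\label{box}
\pr{m}{w}\geq h(w)\quad(w\in N_\R),\qquad H_0(\xi)+\pr{m}{q(\xi)}\geq0\quad(\xi\in\C^d).
\end{equation}
It is compact, since it is closed and $h(w)\leq\pr{m}{w}\leq-h(-w)$ on it.

\subsection{Canonical coordinates}
Let $\sigma$ be a maximal cone, generated by a basis $v_1,\dots,v_n$ of $N$ with dual basis $v^1,\dots,v^n$. Then $X_\sigma$ is the total space of $\bigoplus_j\cL^{-v^j}$. Given $b\in V$, choose frames $s$ of $p_b^*L_0$ and $\tau^m$ of $p_b^*\cL^m$ as in \S\ref{tori}, with $\tau^{m+m'}=\tau^m\tau^{m'}$. The map
\[
\C^n\times\C^d\longrightarrow X_\sigma,\qquad(x,z)\longmapsto\bigl(x_j\tau^{-v^j}(z)\bigr)_{j=1}^n
\]
is a holomorphic covering. We call $(x,z)$ the \emph{canonical coordinates centred at $b$}, and we pull back functions and metrics by this map without further mention. For small $z$ these are the coordinates of \cite[Definition 3.6]{K1}; we shall use them for all $z\in\C^d$.

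We have $\Gamma_{v_j}=\{x_j=0\}$, so $s\prod_jx_j^{\pr{m_\sigma}{v_j}}$ is a frame of $L$. The weight of a metric on $L$ in this frame is denoted by $\varphi_\sigma$. It is a function on all of $\C^n\times\C^d$.

\subsection{The logarithm map and potentials}
For each $m\in M$, the bundle $\pi^*\cL^{-m}$ has a tautological nowhere vanishing section $\chi^m$ on $X^\circ$. In coordinates, $\chi^m=\tau^{-m}\prod_jx_j^{\pr{m}{v_j}}$. Define $\ell\colon X^\circ\to N_\R$ by $\pr{m}{\ell}=\log|\chi^m|^2$. Since $|\tau^{-m}|^2=e^{\pr{m}{q(z)}}$, every system of canonical coordinates gives
\begin{equation}\label{log}
\ell(x,z)=\lambda(x)+q(z),\qquad\text{where }\lambda(x)=\sum_{j=1}^n\log|x_j|^2\,v_j.
\end{equation}
The set $K=\ell^{-1}(0)$ is an $(S^1)^n$-bundle over $V$, so it is compact.

On $X^\circ$ we have $L=\pi^*L_0$. A metric on $L$ can therefore be written there as $e^{-u}\pi^*g_0$, with a globally defined function $u$ on $X^\circ$ that we call its \emph{potential}. Taking the norm of the above frame of $L$, we get
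\begin{equation}\label{weight}
\varphi_\sigma(x,z)=u(x,z)+H_0(z)-\pr{m_\sigma}{\lambda(x)}\qquad\text{on }(\C^*)^n\times\C^d.
\end{equation}

\section{The metric and its minimality}

\begin{definition}[{\cite[Definitions 4.1 and 4.4]{K1}}]
Suppose that $\Bn\neq\emptyset$. In canonical coordinates on $X_\sigma$, put $\psi_\sigma=\max_{m\in\Bn}\psi_{\sigma,m}$, where
\[
\psi_{\sigma,m}(x,z)=\sum_{j=1}^n\pr{m-m_\sigma}{v_j}\log|x_j|^2+H_0(z)+\pr{m}{q(z)}
\]
and $0\cdot\log0=0$.
\end{definition}

\begin{lemma}\label{psh}
The functions $\psi_\sigma$ are the weights of a semi-positive metric on $L$, whose potential is $\max_{m\in\Bn}\pr{m}{\ell}$.
\end{lemma}

\begin{proof}
By \eqref{box}, the coefficients $\pr{m-m_\sigma}{v_j}$ are non-negative and each $\psi_{\sigma,m}$ is psh. Replacing $|x_j|^2$ by $|x_j|^2+\varepsilon$ shows that $\psi_{\sigma,m}(x,z)$ is a decreasing limit of continuous functions of $(m,x,z)$. Since $\Bn$ is compact, the maximum $\psi_\sigma$ is attained and is upper semi-continuous. It is psh by (P3). By \eqref{log} and \eqref{weight}, $\psi_\sigma$ is on $X^\circ$ the weight of the metric with the stated potential. So these functions obey the transition rule for weights on $X^\circ$, and then everywhere by (P2).
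\end{proof}

\begin{theorem}\label{main}
The line bundle $L$ is pseudo-effective if and only if $\Bn\neq\emptyset$. In that case, and in particular whenever $L$ is big, $\{e^{-\psi_\sigma}\}$ is a minimal singular metric on $L$. More precisely, if a semi-positive metric on $L$ has weights $\varphi_\sigma$ and potential $u$, and if $u\leq C$ on $K$, then
\[
\varphi_\sigma\leq\psi_\sigma+C\quad\text{on }X_\sigma\text{ for every maximal cone }\sigma.
\]
\end{theorem}

The analytic part of the proof is the following lemma.

\begin{lemma}\label{move}
Let $u$ be the potential of a semi-positive metric on $L$. For all $y\in X^\circ$, $w\in N_\R$ and $\xi\in\C^d$, there is a point $y'\in X^\circ$ with
\[
\ell(y')=\ell(y)+w+q(\xi)\qquad\text{and}\qquad u(y)\leq u(y')+H_0(\xi)-h(w).
\]
\end{lemma}

\begin{proof}
Choose a maximal cone $\sigma$ containing $w$, and write $w=\sum_jr_jv_j$ with $r_j\geq0$. In canonical coordinates on $X_\sigma$ centred at $\pi(y)$, we have $y=(x,0)$ with all $x_j\neq0$. The function $(x',\zeta)\mapsto\varphi_\sigma(x',\zeta\xi)$ on $\C^n\times\C$ is psh or identically $-\infty$, and the polydisc
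\[
\{(x',\zeta)\mid|x'_j|^2\leq e^{r_j}|x_j|^2\text{ for all }j,\ |\zeta|\leq1\}
\]
contains $(x,0)$. By (P1), its distinguished boundary has a point $(x',\zeta)$ such that $y'=(x',\zeta\xi)$ satisfies $\varphi_\sigma(y)\leq\varphi_\sigma(y')$. At this point $\lambda(x')=\lambda(x)+w$ and $|\zeta|=1$. Hence $\ell(y')=\ell(y)+w+q(\xi)$ by \eqref{quad} and \eqref{log}. By \eqref{quad} and \eqref{weight}, the inequality $\varphi_\sigma(y)\leq\varphi_\sigma(y')$ reads
\[
u(y)-\pr{m_\sigma}{\lambda(x)}\leq u(y')+H_0(\xi)-\pr{m_\sigma}{\lambda(x)+w}.
\]
Since $\pr{m_\sigma}{w}=h(w)$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Bn\neq\emptyset$, then $L$ is pseudo-effective by Lemma \ref{psh}. Conversely, take any semi-positive metric on $L$. Its potential $u$ is upper semi-continuous and $K$ is compact, so $u\leq C$ on $K$ for some $C\in\R$. For $t\in N_\R$, put
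\[
\rho(t)=\inf\Bigl\{\sum_{i=1}^k\bigl(H_0(\xi_i)-h(w_i)\bigr)\Bigm|t+\sum_{i=1}^k\bigl(w_i+q(\xi_i)\bigr)=0\Bigr\},
\]
the infimum being over all $k\geq1$, $w_i\in N_\R$ and $\xi_i\in\C^d$. Families with a single term give
\begin{equation}\label{single}
\rho(-w)\leq-h(w)\quad(w\in N_\R),\qquad\rho(-q(\xi))\leq H_0(\xi)\quad(\xi\in\C^d).
\end{equation}
In particular $\rho<+\infty$. Given $y\in X^\circ$ and a family as above for $t=\ell(y)$, applying Lemma \ref{move} $k$ times leads from $y$ to a point of $K$. Adding up the $k$ estimates and taking the infimum, we obtain
\begin{equation}\label{bound}
u(y)\leq C+\rho(\ell(y)).
\end{equation}

The function $\rho$ is subadditive, because families can be concatenated. It satisfies $\rho(rt)=r\rho(t)$ for $r>0$, because $(w_i,\xi_i)$ can be replaced by $(rw_i,\sqrt r\,\xi_i)$. It is also finite. Indeed, since $u\not\equiv-\infty$, \eqref{bound} gives a point $t_0$ with $\rho(t_0)>-\infty$, and $\rho(t_0)\leq\rho(t)+\rho(t_0-t)$ for every $t$.

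Now fix $y\in X^\circ$. The Hahn--Banach theorem, applied to the sublinear function $\rho$, yields $m\in M_\R$ with
\[
\pr{m}{\cdot\,}\leq\rho\qquad\text{and}\qquad\pr{m}{\ell(y)}=\rho(\ell(y)).
\]
By \eqref{single}, this $m$ satisfies the inequalities \eqref{box}. Thus $m\in\Bn$, so $\Bn\neq\emptyset$, and \eqref{bound} gives
\[
u(y)\leq C+\max_{m'\in\Bn}\pr{m'}{\ell(y)}.
\]
By Lemma \ref{psh}, this says that $\varphi_\sigma\leq\psi_\sigma+C$ on $X^\circ$. By (P2), the inequality holds on all of $X_\sigma$.
\end{proof}

\begin{remark}
On $K$ we have $\varphi_\sigma-\psi_\sigma=u$, so $C=\max_Ku$ is the best possible constant. In other words, $\psi_\sigma$ is exactly the upper envelope of the psh weights whose potentials are non-positive on $K$. We did not use that $\Sigma$ is projective or that $V$ is algebraic. We did use the quadratic weights on all of $\C^d$, so the argument does not replace those of \cite{K2,HK} over other bases.
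\end{remark}

\section{Lelong numbers and the non-nef locus}

The applications in \cite[\S 5]{K1} are deduced from the formula for $\psi_\sigma$. We recall one of them, now for pseudo-effective $L$. Lelong numbers are normalized so that $\log|x_1|^2$ has Lelong number $1$ at the origin.

\begin{corollary}\label{lelong}
Let $L$ be pseudo-effective, let $y\in X_\sigma$, and put $I=\{j\mid x_j(y)=0\}$. Near $y$,
\[
\psi_\sigma=\max_{m\in\Bn}\sum_{j\in I}\pr{m-m_\sigma}{v_j}\log|x_j|^2+O(1).
\]
The Lelong number at $y$ of a minimal singular metric on $L$ is
\[
\nu_I=\min_{m\in\Bn}\sum_{j\in I}\pr{m-m_\sigma}{v_j},
\]
and the set of points where it is positive is Zariski closed.
\end{corollary}

\begin{proof}
The omitted terms of $\psi_{\sigma,m}$ are bounded near $y$, uniformly in $m\in\Bn$. So the maximum of $\psi_\sigma$ on the polydisc of small radius $r$ about $y$ is $\nu_I\log r^2+O(1)$, which gives the Lelong number. As $\nu_I$ increases with $I$, the set in question meets $X_\sigma$ in the union of the subbundles $\{x_j=0\text{ for }j\in I\}$ with $\nu_I>0$.
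\end{proof}

For big $L$, this set is the non-nef locus of $L$ \cite[3.6]{B}.

\section{Nakayama's example}

\begin{proof}[Proof of Theorem \ref{nakayama}]
Take the fan of $\mathbb{P}^2$, with rays generated by $e_1$, $e_2$ and $-e_1-e_2$. Let $h$ have the values $0,0,-1$ on these vectors, and put $\cL^{e^j}=L_j\otimes L_0^{-1}$. This gives the pair $(X,L)$ of Section 1. For $m=\alpha e^1+\beta e^2$, the condition $\pr{m}{\cdot\,}\geq h$ means $\alpha,\beta\geq0$ and $\alpha+\beta\leq1$.

Up to a common positive factor, the hermitian forms of $F_1$, $F_2$ and $\Delta$ are $|z_1|^2$, $|z_2|^2$ and $|z_1-z_2|^2$. Put $c=a(\alpha+\beta)$, $\alpha'=1-\alpha$ and $\beta'=1-\beta$. The form of $L_0\otimes\cL^m=L_0^{1-\alpha-\beta}\otimes L_1^\alpha\otimes L_2^\beta$ then has the matrix
\[
\begin{pmatrix}2c+3\alpha'+\beta'&-c-2\beta'\\-c-2\beta'&2c-3\alpha'+\beta'\end{pmatrix}.
\]
Its trace is non-negative on the triangle, and its determinant is $3(c^2-3\alpha'^2-\beta'^2)$. Therefore
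\[
\Bn=\{(\alpha,\beta)\in\R_{\geq0}^2\mid\alpha+\beta\leq1,\ a^2(\alpha+\beta)^2\geq3(1-\alpha)^2+(1-\beta)^2\}.
\]
Since $a\geq2$, this set contains $e^1$ and $e^2$, and Theorem \ref{main} applies.

The weight $\psi_{\sigma,e^j}$ is finite outside $\Gamma_{e_j}$, so $\psi_\sigma$ is finite outside $\Gamma_{e_1}\cap\Gamma_{e_2}=\mathbb{P}(L_0)$. It is continuous there, because $e^{\psi_\sigma}$ is both upper semi-continuous and a supremum of continuous functions.

For $\sigma={\rm Cone}\{e_1,e_2\}$ we have $m_\sigma=0$. By Corollary \ref{lelong}, near each point of $\mathbb{P}(L_0)$,
\[
\psi_\sigma=\log\max_{(\alpha,\beta)\in\Bn}|x_1|^{2\alpha}|x_2|^{2\beta}+O(1).
\]
It remains to replace $\Bn$ by $A$. If $\alpha,\beta\geq0$ and $\alpha+\beta>1$, then $3\alpha'^2+\beta'^2<4(\alpha+\beta)^2\leq c^2$; hence $A\subset\Bn$. The quadratic inequality fails at the origin, so the segment from any point of $\Bn$ to the origin meets $A$. For $|x_1|,|x_2|\leq1$, the monomial does not decrease as we move along this segment towards the origin. The maximum is thus attained on $A$.
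\end{proof}

\begin{remark}\label{three}
In the arXiv version of \cite[Theorem 1.1]{K1}, the equation of the conic appears without the coefficient $3$. The determinant above shows that this coefficient is needed for the bundles $L_0,L_1,L_2$ as given. The general theorem of \cite{K1} is not affected.
\end{remark}

\begin{thebibliography}{MSSS}

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[B]{B} S. Boucksom, Divisorial Zariski decompositions on compact complex manifolds, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 45--76.

\bibitem[CGSZ]{CGSZ} D. Coman, V. Guedj, S. Sahin and A. Zeriahi, Toric pluripotential theory, arXiv:1804.03387.

\bibitem[D]{D} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds, Internat. J. Math. 12 (2001), 689--741.

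\bibitem[HK]{HK} G. Hosono and T. Koike, On metrics with minimal singularities of line bundles whose stable base loci admit holomorphic tubular neighborhoods, Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 149--175.

\bibitem[Ki]{Ki} C. O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978), 137--148.

\bibitem[K1]{K1} T. Koike, Minimal singular metrics of a line bundle admitting no Zariski decomposition, Tohoku Math. J. (2) 67 (2015), 297--321. Statement numbers refer to arXiv:1304.1289.

\bibitem[K2]{K2} T. Koike, On minimal singular metrics of certain class of line bundles whose section ring is not finitely generated, arXiv:1312.6402.

\bibitem[LS]{LS} F. L\'arusson and R. Sigurdsson, The Siciak--Zahariuta extremal function as the envelope of disc functionals, arXiv:math/0504471.

\bibitem[MSSS]{MSSS} B. S. Magn\'usson, \'A. E. Sigurdard\'ottir, R. Sigurdsson and B. Snorrason, Polynomials with exponents in compact convex sets and associated weighted extremal functions -- Fundamental results, arXiv:2305.04779.

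\bibitem[N]{N} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[X]{X} M. Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\end{thebibliography}

\end{document}
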